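\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark*}{Remark}
\theoremstyle{definition}
\newtheorem*{model*}{Model problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eul}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ord}{\mathrm{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
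\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[NLS with arbitrary step-like background: universality]{The focusing NLS equation with arbitrary step-like background: universality of the long-time behavior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the focusing nonlinear Schr\"odinger equation with initial data joining two arbitrary smooth bounded backgrounds. We prove that, for almost every way of joining them, the macroscopic long-time behavior depends on the backgrounds alone. No spectral assumption is made, so the backgrounds may be plane waves, finite-gap, periodic, almost periodic, or random. The universal behavior is selected by a maximum principle: almost every solution maximizes the logarithm of the tau function, whose natural scale is $t^2$, among all solutions with the same backgrounds, up to $\ord(t^{3/2+\epsilon})$. We also show that, in spite of modulational instability, the mean sensitivity of a solution to a localized perturbation grows at most polynomially in time.
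\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the focusing nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{nls}
\ii q_t+q_{xx}+2|q|^2q=0,\qquad (x,t)\in\R^2,
\end{equation}
with step-like initial data of a general kind. Let $C_b^\infty$ be the space of smooth functions on $\R$ that are bounded together with each derivative, and fix any $q_\sharp\in C_b^\infty$. The two tails of $q_\sharp$ are the \emph{backgrounds}. Let $\cX$ be the set of solutions of \eqref{nls} whose initial data belong to $C_b^\infty$ and satisfy
\begin{equation}\label{class}
q(x,0)=\begin{cases}
\eul^{\ii\phi}q_\sharp(x+d),&x<-x_0,\\
q_\sharp(x),&x>x_0,
\end{cases}
\end{equation}
for some $x_0>0$ and $\phi,d\in\R$ depending on $q$. We ask whether the long-time behavior of $q\in\cX$ is \emph{universal}, that is, determined by the backgrounds alone.

Phases and individual solitons do depend on the data, so the question concerns averaged quantities. The most important of these are encoded in the tau function. Conservation of mass and momentum implies that there is a unique real function $S=S[q]=\log\tau$ which vanishes with its gradient at the origin and satisfies
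\begin{equation}\label{S}
S_{xx}=|q|^2,\qquad S_{xt}=-2\Im(\bar qq_x),\qquad S_{tt}=4|q_x|^2-2|q|^4-(|q|^2)_{xx}.
\end{equation}
For nondecaying backgrounds the natural scale of $S$ is $T^2$, where
\[
T\coloneqq1+|x|+|t|.
\]

\subsection{Previous work on universality}

For plane wave backgrounds, long-time asymptotics have been computed by the Deift--Zhou steepest descent method. Buckingham and Venakides \cite{BV} treated a symmetric shock, and Boutet de Monvel, Kotlyarov, and Shepelsky \cite{BKS} treated a plane wave next to the vacuum. Biondini and Mantzavinos \cite{BM} showed that solitonless localized perturbations of a single plane wave produce an oscillatory wedge whose modulation does not depend on the perturbation. A discrete eigenvalue was included in \cite{BLM}, and the wedge has been observed in optical fibers \cite{KSER}.

Our starting point is the work of Boutet de Monvel, Lenells, and Shepelsky \cite{BLS} on two different plane waves; see also \cite{BLS2}. They exhibit a variety of asymptotic scenarios, each described by $g$-functions that involve only the amplitudes and wavenumbers of the backgrounds, and they interpret this as universality.

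In all these works universality is read off from an explicit formula. This requires an algebraic spectral curve and hypotheses on the discrete spectrum. Recent work extends the approach to other finite-gap backgrounds: see \cite{GJZZ1,GJZZ2} for the scattering theory of step-like elliptic data and \cite{MF} for Painlev\'e regions on a finite-genus background. For general data in $C_b^\infty$, global well-posedness was established by Kotani, Wang, Xu, and Zhang \cite{KWXZ}, with estimates on finite time intervals. We are not aware of a universality theorem for general backgrounds.

\subsection{Summary of results}

We prove universality without computing the asymptotics. Below, ``almost every $q\in\cX$'' means Lebesgue almost every member of every nondegenerate three-parameter family of compactly supported perturbations. Such a family passes through each element of $\cX$ (Lemma~\ref{lem:probe}).

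(a) \emph{A maximum principle} (Theorem~\ref{thm:main}). For almost every $q\in\cX$, for \emph{every} $\tilde q\in\cX$, and for every $\epsilon>0$,
\[
S[\tilde q](x,t)\le S[q](x,t)+CT^{3/2+\epsilon},\qquad(x,t)\in\R^2.
\]

(b) \emph{Universality} (Theorem~\ref{thm:main}). Almost all solutions in $\cX$ have the same $S$ up to $\ord(T^{3/2+\epsilon})$. In particular, their intensities $|q|^2$ have asymptotically the same averages over windows of length $T^{3/4+\epsilon}$. They also have asymptotically the same exponential growth rate of the solutions of the Lax pair, as a function on the whole spectral plane. This rate is the counterpart of $|\Im g|$ for general backgrounds. The word ``almost'' cannot be removed (Example~\ref{ex:even}).

(c) \emph{Polynomial sensitivity} (Theorem~\ref{thm:sens}). Let $q^s$ have initial data $q_0+sp$ with $q_0\in C_b^\infty$ and $p\in C_c^\infty$. On average over $s$, the difference $|q^{s+h}-q^s|$ is at most $CT^{3+\epsilon}h^{1-\epsilon}$. Thus an error of size $h$ stays small up to times almost $h^{-1/3}$, although modulational instability suggests the time scale $\log(1/h)$.

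(d) \emph{A method.} We approximate $\eul^{S}$ by a determinant of size about $T$ which is multilinear in the values of a transfer matrix $G(k;s)$, where $k$ is the spectral parameter and $s\in\R^3$ parametrizes the data. For most $s$ this determinant has no zeros in a small complex neighborhood of $s$. The main observation is that it remains nonzero when $s$ is allowed to \emph{depend on $k$}. Three functions of $k$ suffice to move $G$ toward any competitor. Finally, a polynomial with no zeros near the origin cannot have a large leading coefficient.

We do not obtain a formula for the universal profile, nor do we claim that it is self-similar for every background. The exponents are not claimed to be optimal.

\subsection{Organization of the paper}

Section~\ref{sec:formalism} develops the spectral formalism and an a priori bound. Section~\ref{sec:model} reduces the problem to a finite determinant. The main theorem is stated in Section~\ref{sec:univ} and proved in Section~\ref{sec:proof}. Section~\ref{sec:sens} treats sensitivity to perturbations.

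\subsection{Assumptions}

\begin{enumerate}[(a)]
\item All initial data lie in $C_b^\infty$. By \cite[Theorem~3]{KWXZ}, each such datum generates a unique solution $q\in C^\infty(\R;C_b^\infty)$. The word ``solution'' always refers to this class.
\item As in \cite{BLS}, the data coincide with the backgrounds outside a compact set. Fixing the phase and position of the right background in \eqref{class} is no restriction, by the symmetries of \eqref{nls}.
\item Nothing is assumed about solitons, spectral singularities, or the spectra of the backgrounds.
\end{enumerate}

\section{The spectral formalism}\label{sec:formalism}

\subsection{Notation}

The Lax pair is $\dd\Psi=\cA\Psi$, where $\cA=U\dd x+V\dd t$ and
\[
U=-\ii k\sigma_3+Q,\quad
V=-2\ii k^2\sigma_3+2kQ+\ii\begin{pmatrix}|q|^2&q_x\\\bar q_x&-|q|^2\end{pmatrix},\quad
Q=\begin{pmatrix}0&q\\-\bar q&0\end{pmatrix}.
\]
Here $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. We write $y=\Im k$, $\theta=kx+2k^2t$, and $F^*(k)=\overline{F(\bar k)}$. Let $\Psi=\Psi[q](x,t,k)$ be the fundamental solution with $\Psi(0,0,k)=I$. It is entire in $k$, has determinant $1$, and obeys the symmetry
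\begin{equation}\label{sym}
F=\sigma_2F^*\sigma_2.
\end{equation}
A matrix of determinant $1$ obeying \eqref{sym} is unitary for real $k$.

We use the operator norm for matrices. A prime denotes $\partial_k$, and $[\,\cdot\,]_{-1}$ is the coefficient of $k^{-1}$ at infinity. We write $\ord(\lambda^{-\infty})$ for a quantity that is $\ord(\lambda^{-p})$ for every $p$. For $f\in\CC^2$, let $f^\perp=(f_2,-f_1)$ be the row vector such that $f^\perp v=\det(v,f)$. Then $(ff^\perp)^2=0$, and $Zff^\perp Z^{-1}=(Zf)(Zf)^\perp$ if $\det Z=1$.

\subsection{Weyl solutions and the tau function}

For $m\ge2$ let $\Omega_m=\{k: y>|k|^{-m}\}$. Asymptotics in such domains are also used in \cite{KWXZ}; we include a proof of the version we need.

\begin{lemma}\label{lem:weyl}
Let $q\in C_b^\infty$. For large $k\in\Omega_m$, the equation $\psi_x=U\psi$ has solutions proportional to $(\mu_+,1)^{\top}$ and $(1,\mu_-)^{\top}$ which decay at $+\infty$ and $-\infty$, respectively. They are unique up to constant factors. The functions $\mu_\pm(x,k)$ are holomorphic in $k$ and have asymptotic expansions to all orders,
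\begin{equation}\label{mu}
\mu_+\sim\frac{q}{2\ii k}+\frac{q_x}{4k^2}+\frac{\ii(q_{xx}+|q|^2q)}{8k^3}+\cdots,\qquad\mu_-\sim-\mu_+^*,
\end{equation}
the second relation being one of formal series. The coefficients are differential polynomials in $q,\bar q$. All estimates are uniform in $x$ and on bounded subsets of $C_b^\infty$.
\end{lemma}

\begin{proof}
The Riccati equation for $\mu_+$ is $\mu_x=-2\ii k\mu+q+\bar q\mu^2$. Fix $p>2m$, and let $\mu$ be a truncation of its formal solution, satisfying the equation with an extra term $\varepsilon=\ord(k^{-p})$ on the right. The correction $w=\mu_+-\mu$ must solve $w_x=\beta w+\bar qw^2-\varepsilon$, where $\beta=-2\ii k+2\bar q\mu$. The equation for $\mu$ gives
\[
\Re\beta=2y\,\frac{1-|\mu|^2}{1+|\mu|^2}+\partial_x\log(1+|\mu|^2)+\ord(k^{-p})\ge y+\partial_x\log(1+|\mu|^2).
\]
Hence the exponential in
\[
w(x)=-\int_x^\infty\eul^{-\int_x^{z}\beta}\,(\bar qw^2-\varepsilon)(z)\,\dd z
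\]
is at most $2\eul^{-y(z-x)}$ in modulus. By contraction there is a solution $w=\ord(k^{m-p})$, holomorphic in $k$. The corresponding $\psi$ satisfies $\partial_x\log\psi_2=-\beta/2-\bar qw$, so it decays exponentially. It is unique up to a factor because Wronskians are constant. In particular, $\mu_+$ does not depend on $p$. The argument for $\mu_-$ is the same.
\end{proof}

Let $q$ be a solution. Since $V$ is bounded in $x$, a solution of the Lax pair that decays at $\pm\infty$ for $t=0$ does so for all $t$. Let $\Phi$ be a solution of the Lax pair with determinant $1$ whose first and second columns decay at $-\infty$ and $+\infty$, respectively. Put $M=\Phi\eul^{\ii\theta\sigma_3}$. Then $M_{21}=\mu_-M_{11}$, $M_{12}=\mu_+M_{22}$, and
\begin{equation}\label{dM}
\dd\log M_{11}=\cA_{11}+\cA_{12}\mu_-+\ii\,\dd\theta,\qquad
\dd\log M_{22}=\cA_{22}+\cA_{21}\mu_+-\ii\,\dd\theta.
\end{equation}
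By \eqref{mu}, the right-hand sides are $\ord(k^{-1})$. Therefore, if $M$ has an expansion
\begin{equation}\label{Mexp}
M\sim I+M_1k^{-1}+M_2k^{-2}+\cdots,\qquad k\to\infty,\ k\in\Omega_m,
\end{equation}
at one point $(x,t)$, it has one at every point, and $q=2\ii(M_1)_{12}$. This holds for the normalization
\begin{equation}\label{norm}
\Phi=(1-\mu_+\mu_-)^{-1/2}\begin{pmatrix}1&\mu_+\\\mu_-&1\end{pmatrix}\qquad\text{at }x=t=0.
\end{equation}

Given \eqref{Mexp}, write $\log(M_{11}/M_{22})\sim\sum_j\ell_jk^{-j}$. Following \cite{JMU}, set
\[
\omega[q]\coloneqq-\ii\big[\tr(M^{-1}M'\sigma_3)\,\dd\theta\big]_{-1}=\ii\ell_1\dd x+4\ii\ell_2\dd t.
\]
Inserting \eqref{mu} into \eqref{dM}, we find $\ii\partial_x\ell_1=S_{xx}$, $\ii\partial_t\ell_1=4\ii\partial_x\ell_2=S_{xt}$, and $4\ii\partial_t\ell_2=S_{tt}$. Thus $\omega[q]-\dd S[q]$ has constant coefficients.

\subsection{An a priori bound}

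\begin{lemma}\label{lem:apriori}
For all $(x,t)\in\R^2$ and $k\in\CC$,
\[
0\le\log\|\Psi(x,t,k)\|\le CT\,|y|\,(1+|k|^2).
\]
The constant is uniform for initial data in bounded subsets of $C_b^\infty$.
\end{lemma}

\begin{proof}
The function $\gamma(k)=\log\|\Psi\|\ge0$ is subharmonic and vanishes on $\R$. By \eqref{sym} we may assume $y>0$. For a large constant $\kappa$ and $c\in\{\frac12,1\}$, let
\[
H(k)=\Im(k^3+2\kappa^2k),\qquad\Sigma_c=\{0<y<\kappa,\ H<c\kappa^3\},\qquad\Omega=\{y>0\}\setminus\overline{\Sigma_{1/2}}.
\]
For $0<y\le\kappa$ we have $3(\Re k)^2+\kappa^2\le H/y\le3(\Re k)^2+2\kappa^2$. It follows that $H=c\kappa^3$ on the nonreal boundary of $\Sigma_c$, and that $\overline\Omega\subset\Omega_2\cap\{|k|\ge\kappa/10\}$. It also follows that $y(1+|k|)\le C$ on $\Sigma_1$. So on $\Sigma_1$ we have $|\Im\theta|\le CT$, and the Hermitian parts of $U$ and $V$ are bounded in $k$. Hence $\gamma$ is bounded on $\Sigma_1$ for fixed $(x,t)$, and $B\coloneqq\sup_{\partial\Omega}\gamma$ is finite.

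Normalize $M$ by \eqref{norm}. It is bounded and holomorphic in $\Omega$, so the maximum principle gives $\log\|M\|\le B+CT$ there. Hence
\begin{equation}\label{outer}
\gamma\le B+CT+|\Im\theta|\qquad\text{in }\Omega.
\end{equation}
In particular, $\gamma\le B+CT$ on the nonreal boundary of $\Sigma_1$. The maximum principle now gives $\gamma\le(B+CT)H/\kappa^3$ in $\Sigma_1$. On $\partial\Omega$ this yields $B\le\frac12(B+CT)$, so $B\le CT$. This proves the lemma in $\Sigma_1$. In $\Omega$ it follows from \eqref{outer}, because $y(1+|k|^2)\ge1$ there.
\end{proof}

\subsection{Two solutions with the same right background}\label{sec:two}

Fix a reference solution $q^0$, and let $\Phi^0=(f^-,f)$ be normalized by \eqref{norm}. Let $q$ be a solution with $q(x,0)=q^0(x,0)$ for $x\ge x_0$, where $x_0\ge0$. Define the entire function
\[
Z(x,t,k)=\Psi[q](x,t,k)\,\Psi[q](x_0,0,k)^{-1}\,\Psi[q^0](x_0,0,k)\,\Psi[q^0](x,t,k)^{-1}.
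\]
It maps Lax solutions of $q^0$ to Lax solutions of $q$, and $Zf$ decays at $+\infty$. For large $k\in\Omega_m$, define the relative reflection coefficient $\rho(k)$ by requiring that $Z(f^-+\rho f)$ decay at $-\infty$. In the conjugate domain put $f=\ii\sigma_2f^*$ and $\rho=\rho^*$. Then $f$ still solves the Lax pair of $q^0$, and $\rho ff^\perp$ obeys \eqref{sym}.

At $(x_0,0)$ we have $Z=I$, and the functions $\mu_-$ of $q$ and $q^0$ have the same expansion. Therefore
\begin{equation}\label{rho}
\rho(k)=\ord(k^{-\infty})\,\eul^{2x_0|y|}.
\end{equation}
Moreover, the matrix $M$ associated with $\Phi=Z(I+\rho ff^\perp)\Phi^0$ satisfies \eqref{Mexp} at $(x_0,0)$, and hence everywhere. Thus
\begin{equation}\label{X}
X\coloneqq Z(I+\rho ff^\perp)=M(M^0)^{-1}\sim I+X_1k^{-1}+X_2k^{-2}+\cdots.
\end{equation}
Since $\cA^0=-\ii M^0\sigma_3(M^0)^{-1}\dd\theta+\ord(k^{-1})$ and $X^{-1}X'=\ord(k^{-2})$ as formal series, we obtain
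\begin{equation}\label{recover}
q-q^0=2\ii(X_1)_{12},\qquad\omega[q]-\omega[q^0]=\big[\tr(X^{-1}X'\cA^0)\big]_{-1}.
\end{equation}
Finally, Lemma~\ref{lem:apriori} gives
\begin{equation}\label{Zbound}
\|Z\|+|f|\le C\exp\big(CT|y|(1+|k|^2)\big).
\end{equation}

\section{Reduction to a finite determinant}\label{sec:model}

\subsection{The model problem}

Let $k_1,\dots,k_\nu$ be distinct \emph{nodes} and let $c_1,\dots,c_\nu\in\CC$ be \emph{weights}. In this subsection $f$ is any nonvanishing $\CC^2$-valued function holomorphic near the nodes. We write $f_j=f(k_j)$.

\begin{model*}
Find a rational $2\times2$ matrix $Y(k)$, holomorphic away from the nodes, such that $Y(\infty)=I$ and
\begin{equation}\label{pole}
Y(k)\Big(I-\frac{c_jf(k)f(k)^\perp}{k-k_j}\Big)\quad\text{is holomorphic at }k_j,\qquad j=1,\dots,\nu.
\end{equation}
\end{model*}

This is a binary Darboux transformation. The next lemma collects its properties, which are finite-dimensional instances of the theory of integrable operators \cite{IIKS}. Put
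\[
E(k,l)=\frac{\det(f(k),f(l))}{k-l},\qquad E=\big(E(k_i,k_j)\big)_{i,j},\qquad D=\det(I-\mathbf cE),
\]
where $\mathbf c=\diag(c_j)$ and $E(k,k)=\det(f'(k),f(k))$.

\begin{lemma}\label{lem:model}\leavevmode
\begin{enumerate}[\rm(a)]
\item If $D\ne0$, the model problem has a unique solution, and $\det Y=1$. If $D=0$, there is a nonzero rational row vector which is holomorphic away from the nodes, vanishes at infinity, and satisfies \eqref{pole}.
\item Split the nodes into two groups, and suppose that the first group has determinant $D^{(1)}\ne0$ and solution $Y$. Then $D=D^{(1)}D^{(2)}$, where $D^{(2)}$ is the determinant of the second group with $f$ replaced by $Yf$.
\item Suppose that $D\neq0$, that the nodes are nonreal and lie in $|k|\le K$, that the pairs $(k_j,c_j)$ are permuted by complex conjugation, and that $f=\ii\sigma_2f^*$ near the lower nodes. Then $\|Y(k)\|\le\exp(2\nu K/|k|)$ for $|k|\ge2K$.
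\item If $\dd f=\cA f$ and the weights do not depend on $(x,t)$, then $\dd\log D=[\tr(Y^{-1}Y'\cA)]_{-1}$ wherever $D\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A row vector $u$ satisfies \eqref{pole} if and only if it has at most a simple pole at $k_j$, with residue $\alpha_jf_j^\perp$, and $\alpha_j=c_j(uf)(k_j)$. For $u=u(\infty)+\sum_j\alpha_jf_j^\perp/(k-k_j)$, these conditions read $((I-\mathbf cE)\alpha)_j=c_ju(\infty)f_j$. Also, $\det Y$ is entire by \eqref{pole}. This proves (a). In terms of the symmetric matrix $W=(I-\mathbf cE)^{-1}\mathbf c$,
\begin{equation}\label{Y}
Y=I+\sum_{i,j}\frac{W_{ij}f_if_j^\perp}{k-k_j},\qquad Y^{-1}=\adj Y=I-\sum_{i,j}\frac{W_{ij}f_if_j^\perp}{k-k_i}.
\end{equation}
Let $\mathbf k=\diag(k_j)$. Using $f_i^\perp f_j=[E,\mathbf k]_{ij}$ and $W[E,\mathbf k]W=[W,\mathbf k]$, we multiply out and get
\begin{equation}\label{YY}
Y(k)^{-1}Y(l)=I+(k-l)\sum_{i,j}\frac{W_{ij}f_if_j^\perp}{(k-k_i)(l-k_j)}.
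\end{equation}
Hence replacing $f$ by $Yf$ changes $E(k,l)$ into $E(k,l)+\sum E(k,k_i)W_{ij}E(k_j,l)$. So (b) is the Schur complement formula.

In (c), uniqueness shows that $Y$ obeys \eqref{sym}, so it is unitary on $\R$. The maximum principle then gives $\|Y(k)\|\le\prod_{\Im k_j>0}|k-\bar k_j|/|k-k_j|$ in the upper half-plane. This and \eqref{sym} imply the bound.

For (d), let $\cA[k,l]=(\cA(k)-\cA(l))/(k-l)$. Since $\tr\cA=0$, we have $\dd E_{ij}=f_j^\perp\cA[k_i,k_j]f_i$, and $\dd\log D=-\sum W_{ij}\,\dd E_{ij}$. By \eqref{YY},
\[
\tr(Y^{-1}Y'\cA)=-\sum_{i,j}\frac{W_{ij}\,f_j^\perp\cA(k)f_i}{(k-k_i)(k-k_j)}.
\]
The sum of the finite residues of this expression equals $\dd\log D$.
\end{proof}

\subsection{Approximation of the solution}

We return to the setting of Section~\ref{sec:two}. As in the robust inverse scattering transform \cite{BiM}, we use the entire function $Z$ inside a large circle. We then exchange the jump on the circle for poles, reversing a step familiar from \cite{KMM}.

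Fix $0<\delta<1/100$. For large $\lambda$, choose any $K\in[\lambda^\delta,2\lambda^\delta]$ and set
\begin{equation}\label{nodes}
N=2\lceil\lambda^{1+4\delta}\rceil,\qquad k_j=K\eul^{\ii\pi(2j-1)/N},\qquad c_j=\frac{k_j\rho(k_j)}{N},\qquad j=1,\dots,N.
\end{equation}
Let $D[q]$ be the determinant of this model problem, with $f$ as in Section~\ref{sec:two}. The matrix $E$ depends on $q^0$ and $(x,t)$, but not on $q$.

\begin{proposition}\label{prop:approx}
For large $\lambda$ and $|x|+|t|\le\lambda$ we have $D[q]\ne0$. The solution $Y=I+Y_1k^{-1}+\cdots$ and the determinant satisfy
\begin{align}
&Y=(I+\ord(\lambda^{-\infty}))Z\qquad\text{for }|k|\le K/4,\label{appZ}\\
&q-q^0=2\ii(Y_1)_{12}+\ord(\lambda^{-\infty}),\qquad Y_1=\ord(\lambda^{1+5\delta}),\label{appq}\\
&\log|D[q]|=S[q]-S[q^0]+\ord(\lambda).\label{appS}
\end{align}
Moreover, $|q|+|q^0|=\ord(\lambda^{1+5\delta})$ and $\dd(S[q]-S[q^0])=\ord(\lambda^3)$. For fixed $\delta$ and $x_0$, these statements are uniform in $K$ and for initial data in bounded subsets of $C_b^\infty$.
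\end{proposition}

\begin{proof}
Fix $m\ge2+3/\delta$. Let $\chi\colon\R\to[0,1]$ be smooth, equal to $0$ near $(-\infty,1]$ and to $1$ on $[2,\infty)$. The function $\Theta=k^N/(k^N+K^N)$ has simple poles at the nodes, with residues $k_j/N$. Define
\[
\Xi=\chi(|k|^m|y|)\,\chi\Big(\frac{4|k|}{K}\Big)\Big[\Theta+\chi\Big(\frac{|k|}{2K}\Big)(1-\Theta)\Big],\qquad\hat Y=Z(I+\Xi\rho ff^\perp).
\]
Since $|\Im k_j|\ge2K/N$, we have $\Xi=\Theta$ within distance $\lambda^{-2}$ of each node. Hence $\hat Y$ satisfies \eqref{pole}. Away from the nodes,
\[
\bar\partial\hat Y=w\hat Y,\qquad w=\rho\,\bar\partial\Xi\,(Zf)(Zf)^\perp.
\]

We estimate $w$. On the thin set $\Pi=\{|k|\ge K/4,\ |y|\le2|k|^{-m}\}$, both $Z$ and $f$ are bounded by \eqref{Zbound}. There $\Re k^N\ge0$, so $|\Theta|\le1$ and $|\bar\partial\Xi|\le C|k|^m$. Outside $\Pi$, the function $\bar\partial\Xi$ is supported in the annuli $K/4\le|k|\le K/2$ and $2K\le|k|\le4K$. There it is $\ord(2^{-N})$, while $|\rho||Zf|^2\le\exp(C\lambda K^3)$ and $\lambda K^3=\mathrm o(N)$. With \eqref{rho}, these bounds give
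\[
w=\ord\big((\lambda+|k|)^{-\infty}\big).
\]
By a Neumann series, the equation
\[
P(k)=I-\frac1\pi\int_\CC\frac{P(l)w(l)}{k-l}\,\dd^2l
\]
has a solution with $P=I+\ord(\lambda^{-\infty})$ uniformly in $k$. Along the imaginary axis, $P-I$ has an expansion in powers of $k^{-1}$ with coefficients $\ord(\lambda^{-\infty})$.

Since $\bar\partial P=-Pw$, the product $Y=P\hat Y$ is holomorphic away from the nodes, and it satisfies \eqref{pole}. It is bounded on $\Pi$, and $\hat Y=X$ for large $k\notin\Pi$. So $Y$ is rational and solves the model problem. If $u$ were a row vector as in Lemma~\ref{lem:model}(a), then $uY^{-1}$ would be entire and vanish at infinity. Hence $D[q]\ne0$. Equation \eqref{appZ} holds by construction.

Lemma~\ref{lem:model}(c) and Cauchy's estimate on $|k|=NK$ give $Y_p=\ord((NK)^p)$ for each $p$. Comparing expansions in $Y=PX$, we get $X_p=Y_p+\ord(\lambda^{-\infty})$. Now \eqref{appq} follows from \eqref{recover}.

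Any initial datum can be made compactly supported by cutting it off first on the left and then on the right. By \eqref{appq} and its mirror image, each step changes the solution by $\ord(\lambda^{1+5\delta})$. The final solution is bounded, by conservation of mass and energy. This proves the bound on $|q|+|q^0|$.

The expression in Lemma~\ref{lem:model}(d) is a polynomial in $Y_1$, $Y_2$, $q^0$, and $\bar q^0$. By \eqref{recover},
\[
\dd\log D[q]=\omega[q]-\omega[q^0]+\ord(\lambda^{-\infty})=\ord(\lambda^3).
\]
At $(x_0,0)$ we have $|f|\le C\eul^{-x_0|y|}$, so $|E_{ij}|\le C\lambda^2\eul^{-x_0(|\Im k_i|+|\Im k_j|)}$. With \eqref{rho}, this gives $D[q]=1+\ord(\lambda^{-\infty})$ at that point. Integration from $(x_0,0)$ proves \eqref{appS}.
\end{proof}

\section{Universality}\label{sec:univ}

\subsection{Nondegenerate families}

Given $q^0\in\cX$ and $p_1,p_2,p_3\in C_c^\infty(\R)$, let $q^s\in\cX$ be the solution with
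\[
q^s(x,0)=q^0(x,0)+s_1p_1(x)+s_2p_2(x)+s_3p_3(x),\qquad s\in\R^3.
\]
Consider the transfer matrix of $\psi_x=U\psi$ at $t=0$ across an interval containing the supports of the $p_l$. Since $U$ is affine in $(k,s)$, this matrix extends to an entire map $\CC\times\CC^3\to SL_2(\CC)$. We call the family \emph{nondegenerate} if the derivative of this map with respect to $s$ has rank $3$ at some point.

\begin{lemma}\label{lem:probe}
There are $p_1,p_2,p_3\in C_c^\infty(\R)$ for which the family is nondegenerate for every $q^0$.
\end{lemma}

\begin{proof}
Let $p_1$ be positive on $(0,1)$, zero elsewhere, and of integral $1$. Put $p_2(x)=\ii p_1(x-1)$ and $p_3(x)=p_1(x-2)$, and take $k=0$. With $B(x)=\int_0^xp_1$, the transfer matrix across $[0,1]$ is $\eul^{\ii s_1\sigma_2}P(1)$, where
\[
P_x=\big(\ii\Re q^0\,\sigma_2+\ii\Im q^0\,\sigma_1\eul^{2\ii s_1B(x)\sigma_2}\big)P,\qquad P(0)=I.
\]
Replace $s_1$ by $s_1+2\pi j$ and let $j\to\infty$. The second coefficient stays bounded, and its primitive tends to $0$ uniformly by the Riemann--Lebesgue lemma. So $P(1)\to\eul^{\ii\alpha_1\sigma_2}$ with a constant $\alpha_1$. The other two intervals are treated in the same way. Thus the transfer matrices at $s+2\pi j(1,1,1)$ converge locally uniformly on $\CC^3$ to
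\[
\eul^{\ii(s_3+\alpha_3)\sigma_2}\eul^{\ii(s_2+\alpha_2)\sigma_1}\eul^{\ii(s_1+\alpha_1)\sigma_2}.
\]
This Euler angle map has rank $3$ at some point, and the derivatives converge.
\end{proof}

Our notion of ``almost every'' is thus that of prevalence \cite{HSY}, with a three-dimensional probe.

\subsection{The main theorem}

\begin{theorem}[Universality]\label{thm:main}
Let $q_\sharp\in C_b^\infty$ be arbitrary. There is a set $\cG\subset\cX$ with the following properties, in which $\epsilon>0$ is arbitrary and the constants do not depend on $(x,t)\in\R^2$.
\begin{enumerate}[\rm(a)]
\item In every nondegenerate family, $q^s\in\cG$ for almost every $s\in\R^3$.
\item If $q\in\cG$ and $\tilde q\in\cX$, then
\[
S[\tilde q](x,t)\le S[q](x,t)+CT^{3/2+\epsilon}.
\]
\item If $q,\tilde q\in\cG$, then $|S[q]-S[\tilde q]|\le CT^{3/2+\epsilon}$. For $\varphi\in C_c^\infty(\R)$, uniformly for $1\le L\le T$,
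\[
\bigg|\frac1L\int_\R\varphi\Big(\frac{z-x}{L}\Big)\big(|q(z,t)|^2-|\tilde q(z,t)|^2\big)\dd z\bigg|\le C\,\frac{T^{3/2+\epsilon}}{L^2}.
\]
\item If $q,\tilde q\in\cG$, then, as $T\to\infty$,
\[
\frac1T\log\|\Psi[q](x,t,\cdot)\|-\frac1T\log\|\Psi[\tilde q](x,t,\cdot)\|\to0\qquad\text{in }L^1_{\mathrm{loc}}(\CC).
\]
\end{enumerate}
\end{theorem}

\begin{remark*}
By \eqref{S} and (c), space-time averages of the momentum density and of its flux are universal on the same scales as $|q|^2$. To interpret (d), note that for a plane wave and $x=\xi t$, the function $t^{-1}\log\|\Psi\|$ tends to $|\Im g(\xi,k)|$, where $g$ is the plane wave $g$-function of \cite[Section~3]{BLS}. So (d) expresses the universality of the $g$-function in a form that makes sense without a spectral curve.
\end{remark*}

\begin{remark*}
Suppose that $t^{-2}S$ or $t^{-1}\log\|\Psi\|$ has been shown to have a certain limit along a ray, for parameters in a set of positive measure in one nondegenerate family. Then every $q\in\cG$ has the same limit, whatever its discrete spectrum and whatever $\phi$ and $d$ are.
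\end{remark*}

The maximum principle also yields information by comparison with a single well chosen competitor.

\begin{example}\label{ex:even}
Let $q_\sharp$ be any even function in $C_b^\infty$. Taking $\phi=\pi$ in \eqref{class}, we see that $\cX$ contains a solution $\tilde q$ that is odd in $x$. By \eqref{S}, $S[\tilde q]_{tt}(0,t)=2|\tilde q_x(0,t)|^2\ge0$. Therefore
\[
S[q](0,t)\ge-CT^{3/2+\epsilon}\qquad\text{for all }q\in\cG.
\]
However, the plane wave $A\eul^{2\ii A^2t}$, $A>0$, has $S(0,t)=-A^4t^2$. The periodic wave $\operatorname{dn}(x,\kappa)\eul^{\ii(2-\kappa^2)t}$, $0<\kappa<1$, has $S(0,t)=-(1-\kappa^2)t^2$. So these solutions do not lie in $\cG$. Almost every compactly supported perturbation of them, however small, changes $S$ at leading order.
\end{example}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Reduction to one inequality}

Let $\Psi_\sharp(x,k)$ solve the $x$-equation with potential $q_\sharp$ and $\Psi_\sharp(0,k)=I$. For $q\in\cX$, let $\Psi^+[q]$ be the solution of the Lax pair that equals $\Psi_\sharp$ for $t=0$ and large positive $x$. Choose $\phi,d$ as in \eqref{class} and define $G[q](k)$ by
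\begin{equation}\label{G}
\Psi^+[q](x,0,k)\,G[q](k)=\eul^{\ii\phi\sigma_3/2}\Psi_\sharp(x+d,k),\qquad x<-x_0.
\end{equation}
Both $G[q]$ and $\Psi^+[q](0,0,\cdot)$ are entire of exponential type, have determinant $1$, and obey \eqref{sym}.

A \emph{test} consists of a standard basis vector $v\in\CC^2$ and an annulus $r_0<|k-z_0|<2r_0$ with rational center and radius, where $\Im z_0>3r_0$. Let $\langle\,\cdot\,\rangle$ denote the mean over this annulus. Define $\cG$ to be the set of $q\in\cX$ with the following property. For every $\tilde q\in\cX$, every rational $\delta\in(0,1/100)$, and every test, there is a constant $C$ such that
\begin{equation}\label{main}
S[\tilde q]+4n\big\langle\log|\Psi^+[\tilde q]v|\big\rangle\le S[q]+4n\big\langle\log|\Psi^+[q]v|\big\rangle+C\lambda^{3/2+7\delta}
\end{equation}
for all large dyadic $\lambda$, all $|x|+|t|\le\lambda$, and both $n=0$ and $n=\lceil\lambda^{3/4}\rceil$.

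The case $n=0$ gives (b). Part (c) follows by exchanging $q$ and $\tilde q$ and integrating by parts twice. If $q,\tilde q\in\cG$, the other value of $n$ then gives
\[
\big\langle\log|\Psi^+[q]v|\big\rangle-\big\langle\log|\Psi^+[\tilde q]v|\big\rangle=\ord(T^{3/4+7\delta}).
\]
The functions $T^{-1}\log|\Psi^+v|$ are subharmonic in $k$ and, by Lemma~\ref{lem:apriori}, locally uniformly bounded. So they are precompact in $L^1_{\mathrm{loc}}$. Their limits for $q$ and $\tilde q$ along a common sequence have equal means over all test annuli, and hence agree almost everywhere in the upper half-plane. Since $\log\|\Psi\|=\max_v\log|\Psi^+v|+\ord(1)$ locally in $k$, and $\|\Psi(\bar k)\|=\|\Psi(k)\|$, we obtain (d).

It remains to prove (a). Fix a nondegenerate family, a number $\delta$, and a test. We must prove \eqref{main} for $q=q^s$ and all $s$ outside a null set that does not depend on $\tilde q$.

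The matrix $G(k;s)\coloneqq G[q^s](k)$ is the transfer matrix of Section~\ref{sec:univ}, multiplied on both sides by matrices independent of $s$. It is entire in $(k,s)$, and $\|G\|\le C\eul^{C|k|}$ for bounded $s$. Identify $\mathfrak{sl}_2(\CC)$ with $\CC^3$ and let
\[
J(k;s)=\det\big(G^{-1}\partial_{s_1}G,\ G^{-1}\partial_{s_2}G,\ G^{-1}\partial_{s_3}G\big).
\]
By nondegeneracy, $J(\cdot\,;s)\not\equiv0$ for a dense set of $s\in\R^3$. After moving the origin, we may assume that $J(\cdot\,;0)\not\equiv0$ and consider only $s\in\cI\coloneqq[-1,1]^3$. We take $q^0$ as the reference solution.

A nonzero entire function of exponential type has modulus at least $\eul^{-CK}$ on some circle $|k|=K$ in every large dyadic annulus \cite[Chapter~I, Theorem~11]{Levin}. We can therefore choose $K$ in \eqref{nodes} so that
\begin{equation}\label{Jlow}
|J(k_j;0)|\ge\eul^{-CK},\qquad j=1,\dots,N.
\end{equation}

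\subsection{Test nodes}

For $r_0<|\zeta|<2r_0$, add to the model problem \eqref{nodes} the nodes
\[
z_j=z_0+\zeta\eul^{2\pi\ii j/n},\qquad j=1,\dots,n,
\]
and their conjugates, all with weight $c=\eul^{\lambda^2}$. Put $f=\Psi^+[q^0]v$ near $z_j$ and $f=\ii\sigma_2f^*$ near $\bar z_j$. Let $D_n[q]$ be the determinant of the enlarged problem, and set
\[
\cL[q]=S[q]-S[q^0]+2n\lambda^2+4\sum_{j=1}^n\log|\Psi^+[q](x,t,z_j)v|.
\]

\begin{lemma}\label{lem:test}
Let $q\in\cX$. For large $\lambda$ and $|x|+|t|\le\lambda$,
\[
-C\lambda^{3/2}\log\lambda\le\log|D_n[q]|-\cL[q]\le C\lambda^{3/2}\log\lambda+\mathcal E,
\]
where $\mathcal E\ge0$ and the mean of $\mathcal E$ over $\zeta$ is $\ord(n\log\lambda)$.
\end{lemma}

\begin{proof}
For $n=0$ this is \eqref{appS}. Let $n>0$, let $Y$ be as in Proposition~\ref{prop:approx}, and put $\psi=Y\Psi^+[q^0]v$ and $\psi_j=\psi(z_j)$. Since $Z\Psi^+[q^0]=\Psi^+[q]$, \eqref{appZ} shows that on the disk $|k-z_0|\le3r_0$,
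\[
\log|\psi|=\log|\Psi^+[q]v|+\ord(1)=\ord(\lambda).
\]
By Lemma~\ref{lem:model}(b), after exchanging the two block columns,
\[
|D_n[q]|=|D[q]|\,c^{2n}\left|\det\begin{pmatrix}\Gamma&\ii B\\\ii\bar B&\Gamma^{\top}\end{pmatrix}\right|,
\]
where
\[
\Gamma_{ij}=\frac{\ii\,\psi_i^{\top}\bar\psi_j}{z_i-\bar z_j},\qquad
B_{ij}=\frac{\delta_{ij}}c-\frac{\det(\psi_i,\psi_j)}{z_i-z_j}.
\]
The matrix $\Gamma$ is the entrywise product of a positive definite Cauchy matrix and a Gram matrix. Since $B$ is symmetric, the off-diagonal blocks form a skew-Hermitian matrix.

We use two inequalities for a positive definite matrix $H$ \cite[Section~7.8]{HJ}. The Ostrowski--Taussky inequality states that $|\det(H+H_1)|\ge\det H$ if $H_1$ is skew-Hermitian. Oppenheim's inequality states that $\det(H\circ H_2)\ge\det H\prod_j(H_2)_{jj}$ if $H_2\ge0$. With Cauchy's determinant formula, they show that the block determinant has modulus at least $\eul^{-Cn^2\log n}\prod_j|\psi_j|^4$.

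For the upper bound, let $\psi^\#=|\det(\psi,\psi')|/|\psi|^2$ and $d_j=|\psi_j|(1+\psi^\#(z_j))^{1/2}$. Since $c|\psi_j|^2\ge1$, we have $|\Gamma_{ij}|+|B_{ij}|\le Cnd_id_j$. So the block determinant has modulus at most $(Cn^2)^{2n}\prod_jd_j^4$. With \eqref{appS}, this proves the inequalities with $\mathcal E=2\sum_j\log(1+\psi^\#(z_j))$.

Finally, $\Delta\log|\psi|=2(\psi^\#)^2$, so $\langle(\psi^\#)^2\rangle=\ord(\lambda)$. Jensen's inequality gives the bound on the mean of $\mathcal E$.
\end{proof}

\subsection{A multilinear form}\label{sec:multi}

At an upper node $k=k_j$, write $f^-=\Psi^+[q^0]G[q^0]\,\ell$ with a constant vector $\ell$. Define linear functionals $a_j,b_j$ on $2\times2$ matrices by
\[
\Psi^+[q^0]\,H\ell=a_j(H)f^-+b_j(H)f.
\]
By \eqref{G}, $\Psi^+[q]G[q]\ell$ decays at $-\infty$ for every $q\in\cX$, because it does so for $q=q^0$. Hence
\begin{equation}\label{ab}
\rho(k_j)=\frac{b_j(G[q](k_j))}{a_j(G[q](k_j))},\qquad\|a_j\|+\|b_j\|\le\eul^{CK},\qquad|a_j(G[q](k_j))|\ge\eul^{-CK}.
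\end{equation}
For the last bound, evaluate $\Psi^+[q^0]G[q]\ell=a_j\cdot(f^-+\rho f)$ at the origin and use \eqref{rho}. At the lower node $\bar k_j$ we use the linear functionals $\overline{a_j(\sigma_2\bar H\sigma_2)}$ and $\overline{b_j(\sigma_2\bar H\sigma_2)}$. Then \eqref{ab} holds at all $N$ nodes.

For any matrix function $H(k)$, define
\[
\cD[H]=\det(\mathbf a-\mathbf bE).
\]
Here $\mathbf a$ and $\mathbf b$ are diagonal, with entries $a_j(H(k_j))$ and $k_jb_j(H(k_j))/N$ at the node $k_j$, and entries $1$ and $c$ at the test nodes. Thus $\cD[H]$ is \emph{linear in each of $H(k_1),\dots,H(k_N)$}. By \eqref{ab},
\begin{equation}\label{DD}
\log|\cD[G[q]]|=\log|D_n[q]|+\ord(NK),\qquad q\in\cX.
\end{equation}

Set
\[
F(s)=\cD[G(\cdot\,;s)],\qquad R=\lambda^{1/2+3\delta},\qquad r=\eul^{-R}.
\]
For $s\in\CC^3$ such that $F(s)\ne0$ and $\mathbf a$ is invertible, let $Y_s(k)$ solve the enlarged model problem with weights $\mathbf c(s)=\mathbf a^{-1}\mathbf b$. In \eqref{Y} we have $FW=\adj(\mathbf a-\mathbf bE)\mathbf b$, so $F$ and $FY_s$ are entire in $s$.

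By \eqref{Zbound} and Cauchy's estimate, the entries of $E$ are at most $\exp(C\lambda K^3)$. Therefore, for $|s_l|\le10$ and $|k|=R$,
\begin{equation}\label{Fbound}
|F(s)|+\|F(s)Y_s(k)\|\le\exp\big(C\lambda^{2+7\delta}+Cn\lambda^2\big)\le\eul^{\lambda^3}.
\end{equation}
Lemma~\ref{lem:test} with $q=q^0$ gives $|F(0)|\ge\eul^{-\lambda^3}$.

\subsection{Choice of the parameter}

\begin{lemma}\label{lem:scv}
Let $\Lambda\ge1$, and let $F$ be holomorphic on the polydisk $|s_l|\le10$ in $\CC^3$, with $|F|\le\eul^\Lambda$ and $|F(0)|\ge\eul^{-\Lambda}$. Then
\begin{equation}\label{L1}
\int_\cI(\Lambda-\log|F(s)|)\,\dd s\le C\Lambda.
\end{equation}
Moreover, let $0<r<1/2$. For all $s\in\cI$ outside a set of measure at most $C\Lambda r^{1/2}$,
\begin{equation}\label{flat}
|F(s+h)|\le\eul\,|F(s)|\qquad\text{for all }h\in\CC^3,\ |h|\le r.
\end{equation}
The constants are absolute.
\end{lemma}

\begin{proof}
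Let $\varphi$ be holomorphic on $|z|\le10$ with $|\varphi|\le\eul^\Lambda$, and put $B=\Lambda-\log|\varphi(0)|$. Apply Jensen's formula, divide by a Blaschke product, and use Harnack's inequality. This shows that on $|z|\le3$, the function $\log|\varphi|-\Lambda$ is a sum of at most $CB$ terms $\log|z-w_j|$ with $|w_j|<5$, plus a harmonic function which is $\ord(B)$ together with its gradient. Hence, for complex $|h|\le1$,
\[
\int_{-1}^1(\Lambda-\log|\varphi(z+h)|)\,\dd z\le CB,\qquad\int_{-1}^1\bigg|\log\frac{|\varphi(z+h)|}{|\varphi(z)|}\bigg|\dd z\le CB|h|^{1/2}.
\]

Apply the first inequality to one variable after another. It shows that the means over $s\in\cI$ of $\Lambda-\log|F|$ at $(s_1+h_1,0,0)$, at $(s_1+h_1,s_2+h_2,0)$, and at $s+h$ are $\ord(\Lambda)$. The same holds for any order of the variables. This proves \eqref{L1}. Changing one coordinate at a time, the second inequality now gives
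\[
\int_\cI\bigg|\log\frac{|F(s+h)|}{|F(s)|}\bigg|\dd s\le C\Lambda|h|^{1/2}.
\]
By subharmonicity, $\sup_{|h|\le r}\log|F(s+h)/F(s)|$ is at most $2^6$ times the mean of this integrand over the complex ball $|h|\le2r$. Chebyshev's inequality completes the proof.
\end{proof}

Call $(s,x,t,\zeta)$ \emph{regular} if \eqref{flat} holds and $\log|F(s)|\ge-r^{-1/2}$. For fixed $(x,t,\zeta)$, the set of $s\in\cI$ for which this fails has measure $\ord(\lambda^3r^{1/2})$. Choose a $\lambda^{-3}$-net of $\ord(\lambda^8)$ points in $\{|x|+|t|\le\lambda\}$, and consider the following conditions on $s\in\cI$:
\begin{enumerate}[(i)]
\item for both values of $n$ and each $(x,t)$ in the net, the proportion of $\zeta$ for which $(s,x,t,\zeta)$ is not regular is at most $1/\lambda$;
\item $\prod_{j=1}^N|J(k_j;s)|\ge\eul^{-NR}$.
\end{enumerate}
By Fubini's theorem, (i) fails on a set of measure $\ord(\lambda^{12}r^{1/2})$. By \eqref{Jlow}, we may apply \eqref{L1} to $\prod_jJ(k_j;s)$ with $\Lambda=CNK$. So (ii) fails on a set of measure $\ord(K/R)$. Both bounds are summable over dyadic $\lambda$. By the Borel--Cantelli lemma, almost every $s\in\cI$ satisfies (i) and (ii) for all large dyadic $\lambda$.

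We fix such an $s$. No competitor $\tilde q$ has entered this choice.

\subsection{Parameters depending on $k$}

The next lemma is the central step.

\begin{lemma}\label{lem:key}
Let $\lambda$ be large and let $(s,x,t,\zeta)$ be regular. Let $\sigma$ be a $\CC^3$-valued function, holomorphic near the disk $|k|\le R$, with $|\sigma(k)-s|\le r^5$. Then
\[
\cD\big[k\mapsto G(k;\sigma(k))\big]\ne0.
\]
\end{lemma}

\begin{proof}
By \eqref{flat} and the Schwarz lemma, $|F(s+h)|\ge|F(s)|/2$ for $|h|\le r/10$. By \eqref{ab}, the matrix $\mathbf a$ is invertible there, since $K=\mathrm o(R)$. So $Y_{s+h}$ exists and is holomorphic in $h$ on this ball.

Let $|k|=R$. By \eqref{Fbound} and regularity, $\log\|Y_{s+h}(k)\|\le2r^{-1/2}$ on the ball. For real $h$, Lemma~\ref{lem:model}(c) gives the much better bound
\[
\log\|Y_{s+h}(k)\|\le4NK/R\le R.
\]
Let $h$ be nonreal with $|h|\le r^2$. On the complex line through $\Re h$ in the direction $\Im h$, take the half-disk of radius $r/20$ that is centered at $\Re h$, has a real diameter, and contains $h$. The harmonic measure of its arc at $h$ is $\ord(r)$. The two-constants theorem gives $\log\|Y_{s+h}(k)\|\le R+1$. Since $\|Y_s^{-1}\|=\|Y_s\|\le1/r$, another use of the Schwarz lemma yields
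\begin{equation}\label{close}
\|Y_{s+h}(k)Y_s(k)^{-1}-I\|\le\tfrac12,\qquad|h|\le r^5,\quad|k|=R.
\end{equation}

Suppose the conclusion fails. By Lemma~\ref{lem:model}(a), there is a nonzero rational row vector $u$, vanishing at infinity, which satisfies \eqref{pole} at each node $k_j$ with the weight $c_j(\sigma(k_j))$. This includes the test nodes, whose weights are constant. Define
\[
\hat u(k)=u(k)\,Y_{\sigma(k)}(k)^{-1},\qquad|k|\le R.
\]
Near a node, \eqref{pole} and $(ff^\perp)^2=0$ give
\[
\hat u(k)=u_j(k)\Big(I+\frac{c_j(\sigma(k_j))-c_j(\sigma(k))}{k-k_j}\,ff^\perp\Big)H_j(k,\sigma(k))^{-1},
\]
where $u_j$ and $H_j$ are holomorphic and $\det H_j=1$. The quotient has a removable singularity. So $\hat u$ is holomorphic in the disk $|k|\le R$.

On the other hand, $uY_s^{-1}$ is holomorphic in $|k|\ge R$ and vanishes at infinity. Thus $\hat u$ and $uY_s^{-1}$ are orthogonal in $L^2$ of the circle $|k|=R$. On this circle $uY_s^{-1}-\hat u=\hat u\,(Y_{\sigma(k)}Y_s^{-1}-I)$, so \eqref{close} gives
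\[
\|\hat u\|_{L^2}\le\|uY_s^{-1}-\hat u\|_{L^2}\le\tfrac12\|\hat u\|_{L^2}.
\]
Hence $\hat u=0$ and $u=0$, a contradiction.
\end{proof}

Now let $\tilde q\in\cX$ be arbitrary. Abbreviate $G=G(k;s)$, $J=J(k;s)$, and $\tilde G=G[\tilde q](k)$. From here on, constants may depend on $\tilde q$. In the next lemma, the factor $J^2$ compensates for the zeros of the Jacobian, as in Tougeron's implicit function theorem \cite{Tou}.

\begin{lemma}\label{lem:ift}
There is a constant $C_0$ with the following property. For large $\lambda$ and every $\varepsilon\in\CC$ with $|\varepsilon|\le\eul^{-C_0R}$, there is a function $\sigma$ as in Lemma~\ref{lem:key} such that, for each $|k|\le R$, the matrix $G+\varepsilon J^2\tilde G$ is a nonzero multiple of $G(k;\sigma(k))$.
\end{lemma}

\begin{proof}
For a matrix $H$ with nonzero trace, put $\pi(H)=2H/\tr H-I\in\mathfrak{sl}_2(\CC)$. Two matrices with the same image under $\pi$ are nonzero multiples of each other. For $|k|\le2R$ and $|h|,|\varepsilon|\le\eul^{-CR}$,
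\[
\pi\big(G^{-1}G(k;s+h)\big)=L(k)h+B(k,h),\qquad\pi\big(I+\varepsilon J^2G^{-1}\tilde G\big)=\varepsilon J^2\beta(k,\varepsilon).
\]
Here $L$, $B$, and $\beta$ are holomorphic and bounded by $\eul^{CR}$. Moreover, $\det L=J$, and $B$ vanishes to second order at $h=0$.

Substitute $h=J\adj(L)\eta$, so that $Lh=J^2\eta$. The two expressions above agree if
\[
\eta=\varepsilon\beta(k,\varepsilon)-J^{-2}B\big(k,J\adj(L)\eta\big).
\]
The last term is holomorphic in $(k,\eta)$, also where $J=0$, and it is $\ord(\eul^{CR}|\eta|^2)$. If $C_0$ is large, the contraction principle gives a holomorphic solution $\eta(k)=\ord(\eul^{CR}|\varepsilon|)$. Then $\sigma=s+h$ satisfies $|\sigma-s|\le r^5$.
\end{proof}

\subsection{End of the proof}

Let $(s,x,t,\zeta)$ be regular. By multilinearity,
\[
P(\varepsilon)=\cD[G+\varepsilon J^2\tilde G]
\]
is a polynomial of degree at most $N$, and its coefficient of $\varepsilon^N$ is $\cD[\tilde G]\prod_jJ(k_j;s)^2$. By Lemmas~\ref{lem:key} and~\ref{lem:ift}, it has no zeros in $|\varepsilon|\le\eul^{-C_0R}$. That coefficient is therefore at most $\eul^{C_0NR}|P(0)|$ in modulus. Using (ii) and \eqref{DD}, we obtain
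\[
\log|D_n[\tilde q]|\le\log|D_n[q^s]|+CNR.
\]
Since $NR=\ord(\lambda^{3/2+7\delta})$, Lemma~\ref{lem:test} gives
\begin{equation}\label{final}
\cL[\tilde q]\le\cL[q^s]+C\lambda^{3/2+7\delta}+\mathcal E.
\end{equation}

For $n=0$ nothing depends on $\zeta$, so (i) says that every point of the net is regular. This proves \eqref{main} on the net for $n=0$. For $n>0$, the case just proved and Lemma~\ref{lem:apriori} show that \eqref{final} holds for all $\zeta$ if we add $Cn\lambda$ to its right-hand side. By (i), this extra term is needed only for a proportion $1/\lambda$ of the $\zeta$. Averaging over $\zeta$ proves \eqref{main} on the net.

By Proposition~\ref{prop:approx}, the gradient of $S[\tilde q]-S[q^s]$ is $\ord(\lambda^3)$. For bounded $k$, the Hermitian parts of $U$ and $V$ are $\ord(\lambda^2)$, and hence so is the gradient of $\log|\Psi^+v|$. Therefore \eqref{main} extends from the net to all $|x|+|t|\le\lambda$. There are only countably many $\delta$ and tests, so $q^s\in\cG$ for almost every $s$. Theorem~\ref{thm:main} is proved.\qed

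\section{Sensitivity to localized perturbations}\label{sec:sens}

The linearization of \eqref{nls} at a plane wave has exponentially growing solutions. The next theorem shows that, for any background, exponential growth disappears on averaging over the amplitude of a localized perturbation. Unlike Theorem~\ref{thm:main}, it concerns the values of $q$, including its phase.

\begin{theorem}[Polynomial sensitivity]\label{thm:sens}
Let $q_0\in C_b^\infty$ and $p\in C_c^\infty(\R)$, and let $q^s$ be the solution with initial data $q_0+sp$. For every $\epsilon>0$ there is a constant $C$ such that
\[
\int_0^1|q^{s+h}(x,t)-q^s(x,t)|\,\dd s\le C\,T^{3+\epsilon}h^{1-\epsilon},\qquad(x,t)\in\R^2,\quad0<h\le1.
\]
\end{theorem}

\begin{proof}
Use the construction of Section~\ref{sec:multi} with $q_\sharp=q_0$, one parameter, $n=0$, and $K=\lambda^\delta$. Nondegeneracy is not needed for it. By Proposition~\ref{prop:approx}, for large $\lambda\ge T$ and uniformly for $s\in[0,2]$,
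\[
q^s-q^0=\frac{F_1(s)}{F(s)}+\ord(\lambda^{-\infty}),\qquad F(s)\ne0,\qquad\frac{F_1(s)}{F(s)}=\ord(\lambda^{1+5\delta}),
\]
where $F_1=2\ii F[(Y_s)_{12}]_{-1}$. The functions $F$ and $F_1$ are entire, with $F(0)=1$ and $F_1(0)=0$. By \eqref{Fbound}, they are bounded by $\exp(C\lambda^{2+7\delta})$ for $|s|\le10$.

Let $0<|\gamma|\le C\lambda^{1+5\delta}$ be real. The points of $[0,2]$ where $\Re(F_1/F)=\gamma$ are zeros of $F_1F^*+F_1^*F-2\gamma FF^*$, which equals $-2\gamma$ at the origin. By Jensen's formula, there are at most $C(\lambda^{2+7\delta}+|\log|\gamma||)$ of them. Integrating over $\gamma$, we see that the total variation of $\Re(F_1/F)$ on $[0,2]$ is $\ord(\lambda^{3+12\delta})$. The imaginary part is treated in the same way. Hence
\[
\int_0^1|q^{s+h}-q^s|\,\dd s\le C\lambda^{3+12\delta}h+C\lambda^{-1/\delta}.
\]
Take $\lambda$ to be a large constant times $\max(T,h^{-\delta})$, and choose $\delta$ small.
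\end{proof}

\end{document}
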